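\documentclass[12pt]{amsart}

\usepackage{amsmath,amsfonts,amssymb,amsthm}

\def\C{\mathbb{C}}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\g{\mathfrak{g}}
\def\h{\mathfrak{h}}
\def\k{\mathfrak{k}}
\def\p{\mathfrak{p}}
\def\t{\mathfrak{t}}
\def\so{\mathfrak{so}}
\def\cC{\mathcal{C}}
\def\e{\varepsilon}

\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\spec}{sp}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Spin}{Spin}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Sp}{Sp}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{defin}[theo]{Definition}
\newtheorem{example}[theo]{Example}

\numberwithin{equation}{section}

\begin{document}
\title[Hilbert bases and regular facets]
{Hilbert bases, nilpotent elements, and regular facets of tensor cones}
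\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
On a regular facet of the tensor cone of a simple algebraic group,
tensor product multiplicities reduce to those of a Levi subgroup.
Kiers computed the Hilbert bases of the tensor cones of $\Spin(10)$
and $\Spin(12)$, and asked whether, for odd $n$, every Hilbert basis
element for $\Spin(2n)$ lies on a regular facet. Using triples of
Hermitian elements built from a nilpotent element and its adjoint, we
show that the answer is negative for every odd $n \ge 7$. More
generally, we exhibit a Hilbert basis element on no regular facet for
every simple group not of type $A$ or $D_5$, and for $\SL_n$ with $n$
large. We also show that the greatest distance from a Hilbert basis
element to the hyperplanes of the regular facets grows linearly with
the rank in type $A$ and is bounded in all other types.
\end{abstract}

\maketitle \thispagestyle{empty}

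\tableofcontents

\section*{Introduction}

Let $G$ be a simple, simply connected complex algebraic group, and let
$V(\lambda)$ be its irreducible representation of highest weight
$\lambda$. The triples of dominant weights for which $V(\lambda_1)
\otimes V(\lambda_2) \otimes V(\lambda_3)$ contains a nonzero
invariant form a finitely generated monoid. They span a rational
polyhedral cone $\Gamma(G)$, the \emph{tensor cone}, which also
describes the possible spectra of three Hermitian elements with sum
zero. Some facets of this cone only express the dominance of the
weights. The others are called \emph{regular}. For $\SL_n$ they are
given by Horn inequalities \cite{Kly98,Ful00}, and in general they
were determined by Belkale and Kumar \cite{BK06} and Ressayre
\cite{Res10}.

A triple can support an invariant only if its sum lies in the root
lattice. The integral points of $\Gamma(G)$ satisfying this condition
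form a monoid $\cC(G)$, whose indecomposable elements make up its
\emph{Hilbert basis}. The saturation conjecture of Kapovich and
Millson \cite{KM06} asserts that, for $G$ simply laced, every element
of $\cC(G)$ supports an invariant. Knutson and Tao proved this in
type $A$ \cite{KT99}. Kapovich, Kumar and Millson proved it for
$\Spin(8)$ \cite{KKM09}, and Kiers for $\Spin(10)$ and $\Spin(12)$
\cite{Kie18}, in each case by computing the Hilbert basis and checking
its elements. A proof for all even spin groups, by a different
method, has recently been given in \cite{OAI26}.

The Hilbert basis itself is poorly understood beyond small rank, even
for $\SL_n$ (see \cite{Zel99} for the problem in that case). A basic
question is whether it is visible from proper Levi subgroups. By a
theorem of Roth \cite{Rot11}, the multiplicity attached to a triple on
a regular facet equals a multiplicity for such a subgroup, so these
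triples can be studied by induction on the rank. Let us call a triple
in $\Gamma(G)$ \emph{inner} if it lies on no regular facet. The
computations reported in \cite{Kie18} give exactly one inner Hilbert
basis element for $\Spin(8)$, namely $(\omega_2,\omega_2,\omega_2)$,
none for $\Spin(10)$, and further ones for $\Spin(12)$. This led Kiers
to ask whether $\Spin(2n)$ has no inner Hilbert basis elements
whenever $n$ is odd.

We have two aims. The first is to answer this question, and its
analogue for the other simple groups. We prove that
$(\omega_{2m},\omega_{2m},\omega_{2m})$ is an inner Hilbert basis
element for $\Spin(2n)$ whenever $n \ge 4$ and $3m \le n \le 4m$. The
only integer $n \ge 4$ missed by these intervals is $5$. Thus the
answer is negative for all odd $n \ge 7$, the first example being
$(\omega_4,\omega_4,\omega_4)$ for $\Spin(14)$. In fact every simple
group not of type $A$ or $D_5$ has an inner Hilbert basis element of
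the form $(\omega,\omega,\omega)$ with $\omega$ fundamental. The main
observation is that a suitable nilpotent element and its adjoint
produce three conjugate Hermitian elements with sum zero. When the
adjoint is taken into account, even a nilpotent element with many
equal Jordan blocks can have a small centralizer, and this allows the
three spectra to be deformed in every dominant direction.

The second aim is to measure how far from the regular facets the
Hilbert basis extends. We define the \emph{depth} of a triple as its
distance to the hyperplanes spanned by these facets, in a norm adapted
to the root system. The depth of a Hilbert basis element is bounded by
an absolute constant outside type $A$. For $\SL_n$ it is less than
$3(n+1)$, and for large $n$ it can exceed $n/672 - 14$. In particular,
there are indecomposable Littlewood--Richardson triples satisfying all
of the Horn inequalities that define regular facets strictly, and only
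finitely many simple groups have no inner Hilbert basis element. We
give an example for $\SL_{45}$, but we do not determine the smallest
such $n$. We also make no claim about the saturation conjecture in
type $E$.

Section~\ref{sec:cones} recalls the tensor cone and defines depth.
Section~\ref{sec:nilpotent} gives two criteria for a triple to be
inner, and Section~\ref{sec:orthogonal} applies one of them to the
orthogonal groups, answering the question of Kiers. The bounds on
depth, including the results in type $A$, are proved in
Section~\ref{sec:depth}. The symplectic and exceptional groups are
treated in Section~\ref{sec:remaining}.


\section{Tensor cones and regular facets}
\label{sec:cones}

Here we fix notation and reduce the property of being inner to a
statement about linear functionals. The survey \cite{Kum14} is a
general reference.

\subsection{The tensor cone}

Let $\g$ be the Lie algebra of $G$, let $r$ be its rank, and let $K
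\subseteq G$ be a maximal compact subgroup with Lie algebra $\k$. We
write $X \mapsto X^\dag$ for the antilinear anti-automorphism of $\g$
equal to $-1$ on $\k$, and call $X^\dag$ the \emph{adjoint} of $X$.
The space of Hermitian elements is $\p = i\k$. Fix an invariant
bilinear form $(\cdot,\cdot)$ on $\g$ that is positive definite on
$\p$, and a maximal abelian subspace $\t \subseteq \p$.

We use the form to regard roots and weights as elements of $\t$. Let
$\Phi$ be the root system, $W$ the Weyl group, $Q \subseteq P$ the root
and weight lattices, and $\t_+$ the dominant chamber. The simple roots
$\alpha_j$ and fundamental weights $\omega_j$ are numbered as in
\cite{Bou02}. Each $X \in \p$ is $K$-conjugate to a unique element
$\spec(X)$ of $\t_+$, and the map $\spec : \p \to \t_+$ is Lipschitz.
The tensor cone is
\[
\Gamma = \Gamma(G) = \{ (\spec X_1, \spec X_2, \spec X_3)\ |\ X_i \in
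\p,\ X_1 + X_2 + X_3 = 0 \}.
\]
It is a rational polyhedral convex cone with nonempty interior in
$\t^3$, and it is stable under permutations of the three entries. A
dominant integral triple lies in $\Gamma$ if and only if
\[
\bigl(V(N\lambda_1) \otimes V(N\lambda_2) \otimes
V(N\lambda_3)\bigr)^G \ne 0
\]
for some $N \ge 1$ (see \cite{BS00,Kum14}). Set
\[
\cC(G) = \{ (\lambda_1,\lambda_2,\lambda_3) \in \Gamma \cap P^3\ |\
\lambda_1 + \lambda_2 + \lambda_3 \in Q \}.
\]
The \emph{Hilbert basis} consists of the nonzero elements of $\cC(G)$
that are not sums of two nonzero elements of $\cC(G)$.

\begin{lem} \label{lem:fundamental}
If $\omega \in Q$ is a fundamental weight and $(\omega,\omega,\omega)
\in \Gamma$, then $(\omega,\omega,\omega)$ belongs to the Hilbert
basis.
\end{lem}

\begin{proof}
Write the triple as a sum of two nonzero dominant integral triples.
One of them has exactly one nonzero entry, and such a triple is not in
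$\Gamma$.
\end{proof}

\subsection{Depth}

A facet of $\Gamma$ is \emph{regular} if it is not contained in a wall
of $\t_+^3$. By convexity, a regular facet contains an interior point
of $\t_+^3$. We equip $\t$ and $\t^3$ with the norms
\[
\|\lambda\| = \max_{\alpha \in \Phi} |\langle \lambda, \alpha^\vee
\rangle|, \qquad \|(\lambda_1,\lambda_2,\lambda_3)\| = \|\lambda_1\| +
\|\lambda_2\| + \|\lambda_3\|.
\]
For a regular facet $F$, let $f_F$ be the linear functional of dual
norm one that vanishes on $F$ and is nonnegative on $\Gamma$.

\begin{defin}
The \emph{depth} of $x \in \t^3$ is $\depth(x) = \min_F f_F(x)$, the
minimum being over the regular facets. A triple is \emph{inner} if it
is dominant and has positive depth.
\end{defin}

A dominant triple lies in $\Gamma$ exactly when its depth is
nonnegative. So the inner triples are the points of $\Gamma$ lying on
no regular facet. For $x,y \in \t^3$ and $t \ge 0$ we have
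\begin{equation} \label{eq:depth}
\depth(tx) = t \depth(x), \qquad \depth(x+y) \ge \depth(x) - \|y\|.
\end{equation}

\begin{lem} \label{lem:reduction}
Let $x = (\omega,\omega,\omega) \in \Gamma$. Suppose that
$f_F(\omega_j,0,0) \ge 0$ for all $j$ and all regular facets $F$
containing $x$. Then $x$ is inner.
\end{lem}

\begin{proof}
Suppose that a regular facet $F$ contains $x$. Permutations of the
three entries permute the regular facets containing $x$. Hence $f_F$
is also nonnegative on $(0,\omega_j,0)$ and $(0,0,\omega_j)$ for all
$j$, and so on all of $\t_+^3$. This is impossible, since $f_F$ is a
nonzero linear functional vanishing at an interior point of $\t_+^3$.
\end{proof}


\section{Nilpotent elements and their adjoints}
\label{sec:nilpotent}

In this section we verify the hypothesis of Lemma~\ref{lem:reduction}
by deforming explicit solutions of $X_1 + X_2 + X_3 = 0$.

\subsection{First order deformations}

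The next lemma is an elementary case of the local description of
moment polytopes (compare \cite{Sja98}).

\begin{lem} \label{lem:first-order}
Let $X_1, X_2, X_3 \in \p$ have sum zero, with $X_1 \in \t_+$. Put
\[
x = (\spec X_1, \spec X_2, \spec X_3), \qquad \h = \{H \in \p\ |\
[H,X_i] = 0 \text{ for all } i\}.
\]
Let $\eta \in \t_+$, and suppose that there is a $k \in K$ fixing $X_1$
such that $Y = \Ad(k)\eta$ is orthogonal to $\h$. Then $f(\eta,0,0) \ge
0$ for every linear functional $f$ that is nonnegative on $\Gamma$ and
vanishes at $x$.
\end{lem}

\begin{proof}
For $H \in \p$ and $Z \in \k$ we have $(H,[Z,X_i]) = ([X_i,H],Z)$.
Since $[X_i,H] \in \k$ and the form is definite on $\k$, the image of
\[
\k^3 \to \p, \qquad (Z_1,Z_2,Z_3) \mapsto \sum_i [Z_i,X_i],
\]
is the orthogonal complement of $\h$. Choose $Z_i$ with $Y + \sum_i
[Z_i,X_i] = 0$. For $s \ge 0$, define
\[
X_1(s) = \Ad(e^{sZ_1})(X_1 + sY), \qquad X_2(s) = \Ad(e^{sZ_2})X_2,
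\]
and $X_3(s) = -X_1(s) - X_2(s)$. Then $X_3(s) = \Ad(e^{sZ_3})X_3 +
O(s^2)$. Moreover $X_1 + sY = \Ad(k)(X_1 + s\eta)$, so $\spec X_1(s) =
X_1 + s\eta$. Therefore $\Gamma$ contains a point of the form $x +
s(\eta,0,0) + O(s^2)$. Apply $f$, divide by $s$, and let $s \to 0$.
\end{proof}

By a \emph{closed subsystem} we mean a subset $\Psi = -\Psi$ of $\Phi$
containing every root that is a sum of two of its elements. It is the
root system of a connected semisimple subgroup $K_\Psi \subseteq K$.
Write $\g(\Psi) = \bigoplus_{\alpha \in \Psi} \g_\alpha$. This space is
orthogonal to $\t$ and to $\g_\beta$ for all $\beta \notin \Psi$.

\begin{lem} \label{lem:kostant}
Every $y \in \R\Psi$ is $K_\Psi$-conjugate to an element of $\g(\Psi)$.
\end{lem}

\begin{proof}
By Kostant's convexity theorem \cite{Kos73}, the orthogonal projection
of the $K_\Psi$-orbit of $y$ to $\R\Psi$ is the convex hull of the
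orbit of $y$ under the Weyl group of $\Psi$. The average of the latter
orbit is zero.
\end{proof}

\begin{prop} \label{prop:pairs}
Let $\omega$ be a fundamental weight with $-\omega \in W\omega$.
Suppose that there is a closed subsystem $\Psi$ of rank $r$ containing
no root orthogonal to $\omega$. Then $(\omega,\omega,\omega)$ is
inner.
\end{prop}

\begin{proof}
The solution $(0,\omega,-\omega)$ shows that $(0,\omega,\omega) \in
\Gamma$. The triple $x = (\omega,\omega,\omega)$ is half the sum of
this point and its two other permutations. So $x \in \Gamma$, and if a
regular facet $F$ contains $x$, then $f_F(0,\omega,\omega) = 0$.

Apply Lemma~\ref{lem:first-order} to $(X_1,X_2,X_3) =
(0,\omega,-\omega)$. Here $\h$ is the centralizer of $\omega$ in $\p$,
which is orthogonal to $\g(\Psi)$, and every element of $K$ fixes
$X_1$. By Lemma~\ref{lem:kostant}, each $\omega_j$ is conjugate to an
element of $\g(\Psi)$. Thus $f_F(\omega_j,0,0) \ge 0$, and
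Lemma~\ref{lem:reduction} applies.
\end{proof}

\subsection{Triples attached to a nilpotent element}

Call $N \in \g$ \emph{graded} if $[h,N] = 2N$ for some $h \in \p$. Such
an element is nilpotent, and $[h,N^\dag] = -2N^\dag$. For instance, $N$
could be the nilpositive element of an $\mathfrak{sl}_2$-triple
$(N,h,N^\dag)$. It will be important that we do \emph{not} require
$[N,N^\dag]$ to be a multiple of $h$. Define
\[
\h(N) = \{ H \in \p\ |\ [H,N] = 0 \}.
\]
A Hermitian element commuting with $N$ also commutes with $N^\dag$.

\begin{prop} \label{prop:nilpotent}
Let $N$ be graded and suppose that $\omega = N + N^\dag$ is a
fundamental weight. Then $(\omega,\omega,\omega)$ is inner in each of
the following cases.
\begin{enumerate}
\item There is a closed subsystem $\Psi$ of rank $r-1$, orthogonal to
$\omega$, such that $\g(\Psi)$ is orthogonal to $\h(N)$.
\item The space $\h(N)$ is abelian.
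\end{enumerate}
\end{prop}

\begin{proof}
Let $\zeta = e^{2\pi i/3}$ and put
\[
X_1 = N + N^\dag, \qquad X_2 = \zeta N + \zeta^{-1} N^\dag, \qquad X_3 =
\zeta^{-1} N + \zeta N^\dag.
\]
These are Hermitian and have sum zero. They are permuted cyclically by
$\exp(\pi i h/3) \in K$, so $(\omega,\omega,\omega) \in \Gamma$. They
span the same complex subspace as $N$ and $N^\dag$, so their common
centralizer in $\p$ is $\h(N)$. For $H \in \h(N)$ we have
\[
2(N,H) = ([h,N],H) = (h,[N,H]) = 0,
\]
and likewise $(N^\dag,H) = 0$. Thus $\omega$ is orthogonal to $\h(N)$.

In case (1), write $\omega_j = c\omega + y$ with $c \in \R$ and $y \in
\R\Psi$. The group $K_\Psi$ fixes $\omega$. By Lemma~\ref{lem:kostant}
it contains an element $k$ such that $\Ad(k)\omega_j \in c\omega +
\g(\Psi)$, and this affine space is orthogonal to $\h(N)$. The claim
now follows from Lemmas~\ref{lem:first-order} and~\ref{lem:reduction}.

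In case (2), the abelian space $\h(N)$ centralizes $\omega$. After
conjugating $N$ by an element of $K$ fixing $\omega$, we may assume
that $\h(N) \subseteq \t$. Then (1) holds with $\Psi$ the set of all
roots orthogonal to $\omega$.
\end{proof}


\section{The orthogonal groups}
\label{sec:orthogonal}

We now construct graded elements of $\so(d)$ to which
Proposition~\ref{prop:nilpotent} applies. They have many Jordan blocks
of size three, which we arrange to be distinguished by the adjoint.

\subsection{Blocks of size three}

For $0 < a < 1$, set $b = \sqrt{1-a^2}$. Let $U(a)$ be $\C^3$, with
orthonormal basis $e_1,e_2,e_3$, equipped with the two operators
\[
N = aE_{12} + bE_{23}, \qquad N^\dag = aE_{21} + bE_{32}.
\]
We have $[h,N] = 2N$ for $h = \diag(2,0,-2)$, and the eigenvalues of $N
+ N^\dag$ are $1,0,-1$. We regard $U(a)$ as a module over the free Lie
algebra on two generators, so that the operators on the dual module
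$U(a)^*$ are the negative transposes.

\begin{lem} \label{lem:blocks}
The modules $U(a)$, $0 < a < 1$, are irreducible and pairwise
nonisomorphic, and $U(a)^* \cong U(\sqrt{1-a^2})$.
\end{lem}

\begin{proof}
Since $N$ is nilpotent with kernel $\C e_1$, a nonzero submodule
contains $e_1$. Applying $N^\dag$, it contains $e_2$ and $e_3$ as well.
The operator $NN^\dag$ acts on $\ker N$ by $a^2$, so the isomorphism
class determines $a$. Finally, in the basis $e_3^*, -e_2^*, e_1^*$ of
$U(a)^*$, the two operators are $bE_{12} + aE_{23}$ and $bE_{21} +
aE_{32}$.
\end{proof}

\subsection{Inner Hilbert basis elements for spin groups}

\begin{theo} \label{thm:spin}
Let $G = \Spin(d)$ with $d \ge 7$, and let $n = \lfloor d/2 \rfloor$. If
$m$ is an integer with $3m \le n \le 4m$, then
$(\omega_{2m},\omega_{2m},\omega_{2m})$ is an inner element of the
Hilbert basis of $\cC(G)$.
\end{theo}

\begin{proof}
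Choose $1 > a_1 > \dots > a_m > 1/\sqrt{2}$, write $U_j = U(a_j)$, and
let
\[
V = \bigoplus_{j=1}^m (U_j \oplus U_j^*) \oplus V_0, \qquad \dim V_0 = d
- 6m.
\]
Give $U_j \oplus U_j^*$ its natural symmetric bilinear and Hermitian
forms, and let $V_0$ be the complexification of a Euclidean space. The
operators $N$, $N^\dag$ and $h$ above, extended by zero on $V_0$, belong
to $\g = \so(V)$, and $N$ is graded.

By Lemma~\ref{lem:blocks}, the $2m$ modules $U_j$, $U_j^*$ are
irreducible, nontrivial and pairwise nonisomorphic. By Schur's lemma,
the common centralizer of $N$ and $N^\dag$ in $\g$ is
\begin{equation} \label{eq:centralizer}
\C J_1 \oplus \dots \oplus \C J_m \oplus \so(V_0),
\end{equation}
where $J_j$ acts by $1$ on $U_j$, by $-1$ on $U_j^*$, and by zero on the
other summands.

We next choose $\t$. Let $u_j^+, u_j^0, u_j^-$ be an orthonormal basis
of $U_j$ on which $N + N^\dag$ has eigenvalues $1,0,-1$. Using the dual
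basis of $U_j^*$, set
\[
v_{2j-1} = u_j^+, \qquad v_{2j} = (u_j^-)^*, \qquad v_{2m+j} = u_j^0
\qquad (1 \le j \le m).
\]
Let $v_{3m+1},\dots,v_n$ be an orthonormal basis of a maximal isotropic
subspace of $V_0$. Then $v_1,\dots,v_n$ is an orthonormal basis of a
maximal isotropic subspace of $V$. It determines a subspace $\t$ with
its standard basis $\e_1,\dots,\e_n$ and its standard chamber. In these
coordinates,
\[
N + N^\dag = \e_1 + \dots + \e_{2m}, \qquad J_j = \e_{2j-1} - \e_{2j} +
\e_{2m+j}.
\]
We have $n - 2m \ge 1$, and $n - 2m \ge 2$ unless $d = 7$. So $N +
N^\dag$ is the fundamental weight $\omega_{2m}$, which lies in $Q$. By
\eqref{eq:centralizer}, $\h(N)$ is contained in the sum of $\C\t$ and
the root spaces of those roots that involve only indices greater than
$3m$.

If $n - 3m = 0$, there are no such roots, so $\h(N)$ is abelian and
Proposition~\ref{prop:nilpotent}(2) applies. Suppose that $q = n - 3m
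\ge 1$. Since $q \le m$, we can partition $\{2m+1,\dots,n\}$ into sets
$S_1,\dots,S_q$, each containing exactly one index greater than $3m$
and at least one other index. Let
\[
\Psi = \{ \e_a - \e_b\ |\ a \ne b,\ 1 \le a,b \le 2m \} \cup
\bigcup_{l=1}^q \{ \pm\e_a \pm \e_b\ |\ a \ne b,\ a,b \in S_l \}.
\]
This is a closed subsystem orthogonal to $\omega_{2m}$. Since each
$S_l$ has at least two elements, its rank is $(2m-1) + (n-2m) = n-1$.
Every root of $\Psi$ involves an index that is at most $3m$. Thus
$\g(\Psi)$ is orthogonal to $\h(N)$, and
Proposition~\ref{prop:nilpotent}(1) applies.

In both cases the triple is inner. It belongs to the Hilbert basis by
Lemma~\ref{lem:fundamental}.
\end{proof}

\begin{cor} \label{cor:kiers}
For $n = 4$ and for every $n \ge 6$, the Hilbert basis of
$\cC(\Spin(2n))$ contains an element lying on no regular facet. In
particular, this holds for every odd $n \ge 7$.
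\end{cor}

\begin{proof}
Take $m = \lfloor n/3 \rfloor$. For $n = 4$ we have $n = 4m$, and for $n
\ge 6$ we have $n \le 3m + 2 \le 4m$.
\end{proof}

For $n=4$ we recover the element $(\omega_2,\omega_2,\omega_2)$ noted in
\cite{Kie18}. Since the interval $[n/4,n/3]$ contains at least $\lfloor
n/12 \rfloor$ integers, the number of inner Hilbert basis elements
tends to infinity with $n$.


\section{The depth of the Hilbert basis}
\label{sec:depth}

We first bound the depth of a Hilbert basis element in terms of the
order of $P/Q$. We then show that the bound has the correct order of
magnitude for $\SL_n$. Both arguments use standard facts on zero-sum
sequences in finite abelian groups, familiar from the theory of the
Davenport constant (see \cite{GH06}).

\subsection{An upper bound}

Call a sum $\alpha_a^\vee + \alpha_{a+1}^\vee + \dots + \alpha_b^\vee$,
with $1 \le a \le b \le r$, an \emph{interval}. Let $c = c(G)$ be the
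least integer such that every positive coroot is a sum of at most $c$
intervals. From the tables of \cite{Bou02}, $c = 1$ in type $A$ and $c
\le 2$ in types $B$, $C$ and $D$. In the exceptional types $c \le 29$,
since no coroot has greater height.

\begin{theo} \label{thm:upper}
Every element $x$ of the Hilbert basis of $\cC(G)$ satisfies
\[
\depth(x) < 3c\,(|P/Q| + 1).
\]
In particular, $\depth(x) < 3(n+1)$ for $G = \SL_n$, and $\depth(x)$ is
bounded by an absolute constant if $G$ is not of type $A$.
\end{theo}

\begin{proof}
Let $M = |P/Q| + 1$, and suppose that $x =
(\lambda_1,\lambda_2,\lambda_3) \in \cC(G)$ has depth at least $3cM$.
Write $\lambda_i$ as a sum of fundamental weights, listed in
nondecreasing order of index, and deal the terms cyclically into $M$
piles. Let $\lambda_{i,l}$ be the sum of the $l$th pile.

The terms with index in $[a,b]$ occupy consecutive places in the list.
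So the number of them in any one pile differs from the average over the
piles by less than one. Equivalently, $\lambda_{i,l} - \lambda_i/M$
pairs with every interval to give a number of absolute value less than
one. Hence $\|\lambda_{i,l} - \lambda_i/M\| < c$.

Put $y_l = (\lambda_{1,l},\lambda_{2,l},\lambda_{3,l})$, so that $x = y_1
+ \dots + y_M$. By \eqref{eq:depth},
\[
\depth(y_l) > \depth(x)/M - 3c \ge 0.
\]
Thus each $y_l$ is a nonzero integral point of $\Gamma$. Attach to an
integral triple the class in $P/Q$ of the sum of its entries. Two of
the $M$ partial sums $y_1 + \dots + y_l$, $0 \le l \le M-1$, have the
same class. Their difference $y$ is a nonzero element of $\cC(G)$. The
triple $x - y$ has class zero and is the sum of the remaining $y_l$,
which include $y_M$. So $x - y$ is also a nonzero element of $\cC(G)$,
and $x$ is not in the Hilbert basis.

The last assertion holds because $|P/Q| \le 4$ outside type $A$.
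\end{proof}

\subsection{Horn inequalities}

For the rest of this section $G = \SL_n$. We identify $\t$ with the
vectors in $\R^n$ of coordinate sum zero. Then $\|\lambda\|$ is the
difference between the largest and smallest coordinates of $\lambda$,
and the half sum $\rho$ of the positive roots has coordinates $\rho_a =
(n+1)/2 - a$.

A subset $I = \{a_1 < \dots < a_k\}$ of $\{1,\dots,n\}$ indexes a
Schubert variety of dimension $\delta(I) = \sum_j (a_j - j)$ in the
Grassmannian of $k$-planes in $\C^n$. By Klyachko's theorem
\cite{Kly98} (see also \cite{Ful00}), $\Gamma$ is cut out of $\t_+^3$ by
the inequalities
\begin{equation} \label{eq:horn}
-\sum_{i=1}^3 \sum_{a \in I_i} (\lambda_i)_a \ge 0,
\end{equation}
where $0 < k < n$ and $I_1,I_2,I_3$ are $k$-subsets whose Schubert
classes multiply to a nonzero multiple of the class of a point. The only
property of these subsets that we need is the dimension condition
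\begin{equation} \label{eq:dimension}
\delta(I_1) + \delta(I_2) + \delta(I_3) = 2k(n-k).
\end{equation}

\begin{lem} \label{lem:rho}
We have $\depth(\rho,\rho,\rho) = n/2$.
\end{lem}

\begin{proof}
Each $f_F$ is a positive multiple of the left side of some inequality
\eqref{eq:horn}. For $\lambda \in \t$, the sum $\sum_{a \in I}
\lambda_a$ equals $k(n-k)/n$ times the difference between the means of
$\lambda$ on $I$ and on its complement. So the left side of
\eqref{eq:horn} has dual norm $k(n-k)/n$. On the other hand,
\[
\sum_{a \in I} \rho_a = \frac{k(n-k)}{2} - \delta(I).
\]
By \eqref{eq:dimension}, the left side of \eqref{eq:horn} takes the
value $k(n-k)/2$ at $(\rho,\rho,\rho)$. Thus $f_F(\rho,\rho,\rho) = n/2$
for every $F$.
\end{proof}

\begin{lem} \label{lem:staircase}
Let $g$ and $J$ be positive integers with $Jg < n \le (J+1)g$, and let
$\lambda = \omega_g + \omega_{2g} + \dots + \omega_{Jg}$. Then
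\[
\depth(\lambda,\lambda,\lambda) \ge \frac{n - 6(g-1)}{2g}.
\]
\end{lem}

\begin{proof}
Up to additive constants, the $a$th coordinates of $\lambda$ and
$\rho/g$ are $-\lfloor (a-1)/g \rfloor$ and $-(a-1)/g$. Therefore
$\|\lambda - \rho/g\| \le (g-1)/g$. Now use Lemma~\ref{lem:rho} and
\eqref{eq:depth}.
\end{proof}

\subsection{Deep elements in type $A$}

Fix $g$ and $J$ as in Lemma~\ref{lem:staircase}. For a triple $x$ with
entries $\lambda_i = \sum_{j=1}^J t_{ij}\, \omega_{jg}$, where $t_{ij}
\in \Z_{\ge 0}$, define its \emph{size} to be $\sum_{i,j} j\, t_{ij}$.

\begin{lem} \label{lem:zero-sum}
If such a triple $x$ lies in $\Gamma$ and its size equals the order of
$g$ in $\Z/n\Z$, then $x$ belongs to the Hilbert basis.
\end{lem}

\begin{proof}
Under the isomorphism $P/Q \cong \Z/n\Z$ sending $\omega_a$ to $a$, a
triple of size $s$ has class $sg$. So $x \in \cC(G)$. If $x$ is a sum of
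two nonzero dominant integral triples, then each has the form above,
with size positive and less than the order of $g$. Neither has class
zero.
\end{proof}

\begin{example}[$G = \SL_{45}$]
Take $g = 8$, $J = 5$ and
\[
\lambda = \omega_8 + \omega_{16} + \omega_{24} + \omega_{32} +
\omega_{40}.
\]
By Lemma~\ref{lem:staircase}, $(\lambda,\lambda,\lambda)$ has depth at
least $3/16$. Its size is $3(1+2+3+4+5) = 45$, which is the order of $8$
modulo $45$. Thus it is an inner element of the Hilbert basis.
\end{example}

\begin{theo} \label{thm:type-A}
For $n \ge 9408$, the Hilbert basis of $\cC(\SL_n)$ contains an inner
element of depth greater than $n/672 - 14$.
\end{theo}

\begin{proof}
Let $g = \lfloor n/8 \rfloor + 1$ and $J = 7$, so that $7g < n < 8g$.
The greatest common divisor of $g$ and $n$ divides $8g - n$, which lies
between $1$ and $8$. Hence the order $o$ of $g$ modulo $n$ satisfies
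$n/8 \le o \le n$. Let $\lambda$ be as in Lemma~\ref{lem:staircase}.
Since $g \le (n+8)/8$,
\[
\depth(\lambda,\lambda,\lambda) > \frac{n}{2g} - 3 \ge \frac{4n}{n+8} - 3
> 1 - \frac{32}{n}.
\]
The triple $(\lambda,\lambda,\lambda)$ has size $84$. Write $o = 84t + s$
with $0 \le s \le 83$, so that
\[
n/672 - 1 < t \le n/84.
\]
The integer $s$ is a sum of at most twelve integers $j$ between $1$ and
$7$. Let $\mu$ be the sum of the corresponding weights $\omega_{jg}$.
Then $\|\mu\| \le 12$, and $x = (t\lambda + \mu, t\lambda, t\lambda)$ has
size $o$. By \eqref{eq:depth},
\[
\depth(x) \ge t\left(1 - \frac{32}{n}\right) - 12 > t - 13 >
\frac{n}{672} - 14 \ge 0.
\]
So $x$ is inner, and it belongs to the Hilbert basis by
Lemma~\ref{lem:zero-sum}.
\end{proof}


\section{Extension to the symplectic and exceptional groups}
\label{sec:remaining}

It remains to treat types $C$, $E$, $F$ and $G$, together with the two
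odd spin groups $\Spin(5)$ and $\Spin(11)$ that are not covered by
Theorem~\ref{thm:spin}.

\subsection{Types $B$ and $C$}

In the standard coordinates $\e_1,\dots,\e_n$, the groups $\Spin(2n+1)$
and $\Sp(2n)$ have the same Weyl group and the same dominant chamber.
They also have the same tensor cone, since this cone depends only on
the Weyl group (see \cite{KLM09} and \cite{Kum14}). Consequently they
have the same inner triples.

\begin{prop} \label{prop:BC}
Let $G$ be $\Spin(2n+1)$ or $\Sp(2n)$, with $n \ge 2$. Then there is a
fundamental weight $\omega \in Q$ such that $(\omega,\omega,\omega)$ is
inner.
\end{prop}

\begin{proof}
For $0 < 2m < n$, the vector $\e_1 + \dots + \e_{2m}$ is a fundamental
weight lying in the root lattice for both groups. If $n \ne 2,5$, the
result therefore follows from Theorem~\ref{thm:spin}, with $m = \lfloor
n/3 \rfloor$.

For $n = 2$ the two groups are isomorphic, and we work with $\Sp(4)$.
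Let $V = \C^2 \otimes \C^2$, with a symplectic form on the first factor
and a symmetric form on the second, and let $N = E_{12} \otimes 1$. This
element is graded, and $N + N^\dag$ is conjugate to $\e_1 + \e_2 =
\omega_2 \in Q$. The common centralizer of $N$ and $N^\dag$ in
$\mathfrak{sp}(V)$ is $\so(2)$, which is abelian.

For $n = 5$, add to this $V$ the summand $U(a) \oplus U(a)^*$, with its
natural symplectic form, for some $a \ne 1/\sqrt{2}$. We obtain a graded
element $N$ of $\mathfrak{sp}(10)$ with $N + N^\dag$ conjugate to $\e_1
+ \dots + \e_4$. By Lemma~\ref{lem:blocks}, the common centralizer of
$N$ and $N^\dag$ is $\C \oplus \so(2)$, which is again abelian.

In both cases Proposition~\ref{prop:nilpotent}(2) applies. For $n=5$ the
resulting triple is inner for $\Spin(11)$ as well.
\end{proof}

\subsection{The exceptional groups}

\begin{prop} \label{prop:exceptional}
If $G$ is of exceptional type, then there is a fundamental weight
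$\omega \in Q$ such that $(\omega,\omega,\omega)$ is inner.
\end{prop}

\begin{proof}
For $G$ of type $G_2$, $F_4$, $E_6$ or $E_8$, consider the nilpotent
orbit with Bala--Carter label $G_2(a_1)$, $F_4(a_3)$, $D_4(a_1)$ or
$E_8(a_7)$ respectively. By the tables in \cite[\S 13.1]{Car85}, its
weighted Dynkin diagram has exactly one nonzero label. Moreover, the
centralizer in $\g$ of an associated $\mathfrak{sl}_2$-triple is zero,
except in type $E_6$, where it is the Lie algebra of a two-dimensional
torus. Let $\omega$ be the fundamental weight at the labelled node. In
type $E_6$ it is $\omega_4$, which lies in $Q$. In the other three types
$P = Q$.

Since maximal compact subgroups are conjugate, we may take the
$\mathfrak{sl}_2$-triple to be of the form $(e,h,e^\dag)$ with $h \in
\p$. The element $e + e^\dag$ is $K$-conjugate to $h$, and hence to a
positive multiple of $\omega$. Rescaling and conjugating $e$, we obtain
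a graded $N$ with $N + N^\dag = \omega$ and $\h(N)$ abelian. So
Proposition~\ref{prop:nilpotent}(2) applies.

In type $E_7$ we use the coordinates of \cite[Plate~VI]{Bou02}, in
which
\[
\omega_4 = \e_3 + \e_4 + \e_5 + \e_6 + 2(\e_8 - \e_7).
\]
This weight lies in $Q$, and $-1 \in W$. Consider the three roots $\e_3 -
\e_1$, $\e_4 - \e_2$, $\e_5 + \e_6$, and the four roots
\[
\tfrac{1}{2} \bigl( \e_8 - \e_7 + a(\e_1 + \e_3) + b(\e_2 + \e_4) +
ab(\e_5 - \e_6) \bigr), \qquad a,b \in \{1,-1\}.
\]
These seven roots are mutually orthogonal. Together with their
negatives, they therefore form a closed subsystem of rank $7$. Their
inner products with $\omega_4$ are $1$, $1$, $2$ and $2 + (a+b)/2$, none
of which is zero. So Proposition~\ref{prop:pairs} applies.
\end{proof}

\begin{theo} \label{thm:all}
Let $G$ be a simple, simply connected complex algebraic group.
\begin{enumerate}
\item If $G$ is not of type $A$ or $D_5$, then the Hilbert basis of
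$\cC(G)$ contains a triple $(\omega,\omega,\omega)$, with $\omega$ a
fundamental weight, that lies on no regular facet.
\item There are only finitely many $G$, up to isomorphism, for which
every element of the Hilbert basis lies on a regular facet.
\end{enumerate}
\end{theo}

\begin{proof}
Part (1) follows from Theorem~\ref{thm:spin} (with $m$ as in the proof
of Corollary~\ref{cor:kiers}), Propositions~\ref{prop:BC}
and~\ref{prop:exceptional}, and Lemma~\ref{lem:fundamental}. Part (2)
follows from (1) and Theorem~\ref{thm:type-A}.
\end{proof}

By the computation of Kiers \cite{Kie18}, the exception $D_5$ in part
(1) is necessary. Thus $\Spin(10)$ is the only simple, simply connected
group outside type $A$ whose Hilbert basis is contained in the union of
the regular facets.


\end{document}
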